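# Kuwada's coupling problem and Kendall's conjecture on Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kuwada asked whether two Brownian motions on the Heisenberg group can be coupled so that their distance stays within a constant multiple of its initial value. We show that they cannot, even if the coupling may look into the future. For every $p>1$ the $L^p$ distance must grow like a power of time, and this happens on every non-abelian Carnot group. The proof involves a rotation resembling the anticipating isometries of Luo and Neel. At $p=1$ we give a bounded co-adapted coupling on the Heisenberg group, which completes the answer to a question of Bonnefont and Juillet. Finally, we disprove Kendall's conjecture that Brownian motion can be coupled co-adaptedly together with any finite set of its iterated integrals.

## 1. Problems and results

Let $G$ be a Carnot group with Euclidean first layer $V_1$, projection $\pi:G\to V_1$ and Carnot–Carathéodory distance $d$. Brownian motion $B$ on $G$ is the horizontal lift of a Brownian motion $X$ on $V_1$. A *coupling* is any pair $(B,B')$ of such processes on one probability space. It is *co-adapted* if $X$ and $X'$ are Brownian motions for a common filtration.

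### Staying close

H.-Q. Li's gradient inequality [Li] and Kuwada's duality [Ku] show that on the Heisenberg group, for each fixed $t$, some coupling satisfies
$$d(B_t,B'_t)\le C\,d(B_0,B'_0)\quad\text{a.s.},$$
with $C$ independent of $t$. Baudoin and Yang [BY] recently extended Li's inequality to all Carnot groups. Kuwada's problem ([Ku, Remark 4.4], as formulated in [BJ, §1.1]) asks whether one coupling can achieve this for all $t$.

To our knowledge, the best previous results are those of Bonnefont and Juillet [BJ] on Heisenberg groups. From horizontally distinct points, no *co-adapted* coupling stays bounded in $L^2$, while the reflection coupling stays bounded in $L^p$ for $p<1$. They do not treat general couplings, and they explicitly leave the range $1\le p<2$ open for co-adapted ones.

**Theorem A.** *Let $g,g'\in G$, and suppose that $u_0=\pi g'-\pi g$ satisfies $[u_0,V_1]\ne0$. For every $p\in(1,\infty]$ there are $c,\gamma>0$ such that every coupling started from $(g,g')$ satisfies*
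$$\sup_{t\le T}\|d(B_t,B'_t)\|_{L^p}\ge cT^\gamma\qquad(T>0).$$
*On a Heisenberg group the hypothesis is $u_0\neq0$, and the bound is*
$$\sup_{t\le T}\|d(B_t,B'_t)\|_{L^p}\ge \tfrac14|u_0|\,\big(T/|u_0|^2\big)^\gamma, \tag{1}$$
*where $\gamma$ depends only on $p$ and the group.*

**Theorem B.** *On the three-dimensional Heisenberg group there is a constant $C$ such that any two points $g,g'$ admit a co-adapted coupling with $\sup_t\mathbb E\,d(B_t,B'_t)\le C\,d(g,g')$.*

So Kuwada's problem has a negative answer. On the three-dimensional Heisenberg group, a coupling from horizontally distinct points can stay bounded in $L^p$ exactly when $p\le1$, whether or not it is required to be co-adapted.

### Meeting

Successful co-adapted couplings are known for Brownian motion together with its planar Lévy area [BCK], its iterated time integrals [KP], all its Lévy areas in any dimension [K], and polynomial Stratonovich integrals in dimension two [BK]. Kendall [K] conjectured that they exist for every finite set of iterated path and time integrals, given algebraically compatible initial values.

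Let $X$ be a Brownian motion in $\mathbb R^n$. Let $S=(S^i,S^{ij},S^{ijk})$, with the indices in each coordinate distinct, solve
$$dS^i=dX^i,\qquad dS^{ij}=S^i\,dX^j,\qquad dS^{ijk}=S^{ij}\,dX^k .$$
The Itô and Stratonovich integrals agree here.

**Theorem C.** *Let $n\ge16$, and let $S,S'$ be driven by co-adapted Brownian motions, with deterministic initial values $S_0\neq S_0'$. Then almost surely $S_t\ne S'_t$ for every $t$.*

This disproves the conjecture. Take $S_0=0$, and let $S'_0$ have $S_0'^1=1$ and all other coordinates zero. These values are compatible, since they come from two points of the free step-three Carnot group.

A successful non-co-adapted coupling of these two points does exist. By scaling and the $L^1$-continuity of translation, the total variation distance between the laws tends to zero, so a maximal coupling [SS] succeeds. In step two, anticipation only improves the coupling rate [BGM, LN]. Theorem C shows that in step three it can be necessary for meeting at all.

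We do not determine the best exponent $\gamma$, and we have not optimized the dimension $16$.

### The idea

Luo and Neel [LN] transform a stretch of Brownian path by an isometry read off from its end. Their reflection preserves the law, keeps the chord and reverses the area. Our test function can be described by a similar move, rotating the stretch by an angle proportional to its final area. This preserves the law, keeps the area and turns the chord.

Two paths travelling in parallel have equal chords but different areas. Their turned chords therefore differ systematically, although both must have mean zero. Sections 2 and 3 develop this observation into Theorem A. Theorems B and C have separate, short proofs.

## 2. Turned chords

Choose a linear form $\lambda$ on the second layer such that $\omega(x,y)=\lambda([x,y])$ satisfies $\omega(u_0,\cdot)\ne0$. Let $V=(\ker\omega)^\perp\subset V_1$. On $V$ write $\omega(x,y)=\langle Jx,y\rangle$, with $J$ skew and invertible. Let $H=V\times\mathbb R$ be the Heisenberg group with product
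$$(x,z)(x',z')=\big(x+x',\,z+z'+\tfrac12\omega(x,x')\big).$$
Orthogonal projection onto $V$, together with $\lambda$, induces a 1-Lipschitz homomorphism $G\to H$. It maps Brownian motion to Brownian motion and $u_0$ to a nonzero vector. So it suffices to prove (1) on $H$, for $p<\infty$.

Write $\delta_r(x,z)=(rx,r^2z)$ and $\|g\|=d(e,g)$. Recall that $\|(x,z)\|\asymp|x|+|z|^{1/2}$, that $\|B_0^{-1}B_1\|$ has Gaussian tails, and that $B$ has independent stationary increments.

Each map $(x,z)\mapsto(e^{sJ}x,z)$ is an isometric automorphism. It preserves the law of the Brownian motion $(x_t,z_t)$ started at $e$, even conditionally on $z_1$. Hence, for any real $\theta$, the anticipating transform $(e^{\theta z_1J}x_t,z_t)_{t\le1}$ is again a Brownian motion. Its chord is $\Psi(x_1,z_1)$, where
$$\Psi(x,z)=e^{\theta zJ}x .$$
The first-order part $x+\theta zJx$ is the type of test function that Driver and Melcher [DM] used to show that the gradient constant exceeds one.

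Suppose $g^{-1}g'=(x,z)$. Multiplying $g$, respectively $g'$, on the right by $(\epsilon v,0)$ changes this increment to $(x\mp\epsilon v,\ z+\frac\epsilon2\omega(x,v))$. The two horizontal derivatives of $\Psi(g^{-1}g')$ are therefore
$$A^\mp(x,z)v=e^{\theta zJ}\Big(\mp v+\tfrac\theta2\langle Jx,v\rangle Jx\Big).$$
Put $\Sigma=\mathbb E(A^-+A^+)(x_1,z_1)$. As $\theta\to0$ we have $\Sigma/\theta\to JJ^{\mathsf T}$. Fix $\theta$ such that $\Sigma$ is invertible.

Turned chords have mean zero, so they can be added to an estimator of the starting point without biasing it. We use them to cancel the estimator's horizontal gradient. Call $F:H^{M+1}\to V$ an *estimator* if
$$F(g_0,\dots,g_M)=\pi g_0+\chi(g_0^{-1}g_1,\dots,g_{M-1}^{-1}g_M)$$
with $\chi$ smooth. Let $\nabla_iF\in\operatorname{End}(V)$ be its left-invariant horizontal derivative in $g_i$. We measure it in operator norm.

**Lemma 1.** *For all $1\le q<\infty$ and $\eta>0$ there is an estimator with compactly supported $\chi$ such that*
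$$\sum_{i=0}^M\|\nabla_iF(B_0,B_1,\dots,B_M)\|_{L^q}<\eta .$$

*Proof.* Put $\Psi_j(g)=2^j\Psi(\delta_{2^{-j}}g)$. For integers $m$ and $N>4^m$, let $M=N-1+4^m$ and
$$F=\frac1N\sum_{i=0}^{N-1}\Big[\pi g_i-\frac1m\sum_{j=1}^m\Sigma^{-1}\Psi_j(g_i^{-1}g_{i+4^j})\Big].$$
For $4^m\le i<N$, evaluation along $B$ gives
$$N\nabla_iF=I-\frac1m\sum_{j=1}^m\Sigma^{-1}\Big[A^-\big(\delta_{2^{-j}}(B_i^{-1}B_{i+4^j})\big)+A^+\big(\delta_{2^{-j}}(B_{i-4^j}^{-1}B_i)\big)\Big].$$
The law of this expression does not depend on $i$ or $N$. The summands have mean $I$ and all moments. They are the first $m$ terms of a stationary ergodic sequence, because the scaling $X_t\mapsto\frac12X_{4t}$ is mixing for two-sided Wiener measure. By the $L^q$ ergodic theorem, we can fix $m$ so that the expression has $L^q$ norm less than $\eta/2$.

For the other $2\cdot4^m$ indices, $\|N\nabla_iF\|_{L^q}$ is bounded independently of $N$. Taking $N$ large gives the inequality.

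Finally, multiply $\chi$ by $\zeta\circ\delta_{1/R}$, where $\zeta\in C_c^\infty(H^M)$ equals one near the identity. The derivatives $\nabla_i$ of this cutoff are $O(1/R)$, and $\chi$ has all moments along $B$. By dominated convergence the inequality persists for large $R$. ∎

## 3. Proof of Theorem A

We compose the estimator of Lemma 1 with itself across $k$ widely separated scales. This makes its gradient exponentially small in $k$.

Let $q$ be conjugate to $p$. Fix $F$ from Lemma 1, with exponent $2q$ and $\eta=1/8$. Let $\Lambda\ge2$ satisfy $\Lambda^2\ge2M$; it will be chosen large. Constants $C$ do not depend on $\Lambda$ or $k$.

### Step 1. The iterated estimator

Define
$$\Phi(g_0,\dots,g_M)=g_0\cdot\big(\chi(g_0^{-1}g_1,\dots,g_{M-1}^{-1}g_M),0\big).$$
This map commutes with left translations, and it satisfies $\pi\Phi=F$ and $d(g_0,\Phi)\le C$.

Identify tangent spaces with $V\oplus\mathbb R$ by left translation. The partial differential $D_i\Phi$ is then a smooth function of the $M$ increments. It is constant outside a compact set, hence bounded, and its $V\to V$ block is $\nabla_iF$.

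Regard $f_i=|\nabla_iF|$ as a function of the increments. The left- and right-invariant derivatives of $\nabla_iF$ are bounded, so
$$|f_i(\dots,ahb,\dots)-f_i(\dots,h,\dots)|\le C(\|a\|+\|b\|). \tag{2}$$

Put $r_j=\Lambda^j$. For a path $y$ in $H$, define
$$Y^0_t=y_t,\qquad Y^j_t=\delta_{r_j}\Phi\Big(\big(\delta_{1/r_j}Y^{j-1}_{t+ir_j^2}\big)_{i=0}^M\Big),\qquad F_k(y)=\pi Y^k_0 .$$
The functional $F_k$ uses $y$ only at the *sample times*
$$t(\mathbf i)=\sum_{j=1}^k i_jr_j^2\le\Lambda^{2k+2},\qquad \mathbf i\in\{0,\dots,M\}^k .$$
Summing a geometric series gives
$$d(Y^j_t,y_t)\le Cr_j. \tag{3}$$
Also $F_k(gy)=\pi g+F_k(y)$. The paths $B_0^{-1}B$ and $(B'_0)^{-1}B'$ have the same law, so every coupling satisfies
$$\mathbb E\,[F_k(B')-F_k(B)]=u_0. \tag{4}$$

### Step 2. A pathwise bound

Give the tangent space at each $Y^j_t$ the norm
$$|(v,w)|_j=|v|+\frac{|w|}{\sqrt\Lambda\,r_j}.$$
After rescaling by $\delta_{1/r_j}$, the input and output norms of the $j$-th map are, up to a common factor, $|v|+\Lambda^{1/2}|w|$ and $|v|+\Lambda^{-1/2}|w|$. Its $i$-th partial differential therefore has norm at most $f_i+C\Lambda^{-1/2}$. Here $f_i$ is evaluated at the rescaled increments of $Y^{j-1}$.

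Fix $\mathbf i$ and put $s_j=\sum_{l>j}i_lr_l^2$. The corresponding term of the chain rule passes through $Y^0_{s_0},\dots,Y^k_{s_k}$. Let
$$\xi_j=\Big(\delta_{1/r_j}\big(B_{s_j+(l-1)r_j^2}^{-1}B_{s_j+lr_j^2}\big)\Big)_{l=1}^M .$$
Suppose that $d(y_t,B_t)\le1$ at all sample times. By (2) and (3), evaluating $f_{i_j}$ at $\xi_j$ instead changes it by at most $C/\Lambda$. So this term of the chain rule has norm at most
$$\Pi_{\mathbf i}=\prod_{j=1}^k\big(f_{i_j}(\xi_j)+C\Lambda^{-1/2}\big),$$
which depends on $B$ alone.

Let $E$ be the event that $d(B_t,B'_t)\le1$ at all sample times. On $E$, move each $B_t$ to $B'_t$ along a horizontal geodesic and integrate the derivative of $F_k$. This gives
$$|F_k(B')-F_k(B)|\le\sum_{\mathbf i}\Pi_{\mathbf i}\,d(B_{t(\mathbf i)},B'_{t(\mathbf i)})\qquad\text{on }E. \tag{5}$$

### Step 3. Decoupling the scales

We claim that, for large $\Lambda$ and all $k$,
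$$\sum_{\mathbf i}\|\Pi_{\mathbf i}\|_{L^q}\le2^{-k}. \tag{6}$$

Fix $\mathbf i$, and let $I_j=[s_j,s_j+2Mr_j^2]$ for $0\le j\le k$. Since $\Lambda^2\ge2M$, the interval $I_{j-1}$ is an initial segment of $[s_j+i_jr_j^2,\ s_j+(i_j+1)r_j^2]$, which lies in $I_j$. Let $b_j$ be the increment of $B$ over $I_j$, rescaled by $\delta_{1/r_j}$. Let $\hat b_j$ be copies of the $b_j$, independent of each other and of $B$.

If $i_j<M$, one entry of $\xi_j$ begins with the factor $\delta_{1/\Lambda}b_{j-1}$. Replace that factor by $\delta_{1/\Lambda}\hat b_{j-1}$ and call the result $\hat\xi_j$. If $i_j=M$, put $\hat\xi_j=\xi_j$.

Each $\hat\xi_j$ depends only on $\hat b_{j-1}$ and on increments over $I_j\setminus I_{j-1}$. So the $\hat\xi_j$ are independent, and each has the law of $M$ consecutive unit-time increments. By (2), after enlarging $C$,
$$\Pi_{\mathbf i}\le\prod_{j=1}^k\big(f_{i_j}(\hat\xi_j)+C\Lambda^{-1/2}\big)\cdot\exp\Big(\Lambda^{-1/2}\sum_{j<k}(\|b_j\|+\|\hat b_j\|)\Big).$$

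Put $O_0=\|b_0\|$. For $j\ge1$, let $O_j$ be $r_j^{-1}$ times the sum of the norms of the increments over the two components of $I_j\setminus I_{j-1}$. Then $\|b_j\|\le O_j+\|b_{j-1}\|/\Lambda$, and so $\sum_{j<k}\|b_j\|\le2\sum_{j<k}O_j$.

The variables $O_j$ and $\|\hat b_j\|$ are all independent, and their Gaussian tail bounds are uniform in $j$, $\mathbf i$ and $\Lambda$. For large $\Lambda$ the exponential factor therefore has $L^{2q}$ norm at most $2^k$. Hölder's inequality and Lemma 1 give
$$\sum_{\mathbf i}\|\Pi_{\mathbf i}\|_{L^q}\le2^k\Big(\tfrac18+C(M+1)\Lambda^{-1/2}\Big)^k .$$
This proves (6). Fix such a $\Lambda$.

### Step 4. Conclusion

Let $D=\sup_{t\le\Lambda^{2k+2}}\|d(B_t,B'_t)\|_{L^p}$. Markov's inequality gives $\mathbb P(E^c)\le(M+1)^kD^p$. By (3), we always have $|F_k(B')-F_k(B)|\le|u_0|+C\Lambda^k$. Combining these facts with (4)–(6) and Hölder's inequality, every coupling satisfies
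$$|u_0|\le2^{-k}D+(|u_0|+C\Lambda^k)(M+1)^kD^p. \tag{7}$$

If $T<|u_0|^2$, then (1) follows by taking $t=0$. Otherwise put
$$\epsilon=|u_0|/\sqrt T\le1,\qquad \Delta=T^{-1/2}\sup_{t\le T}\|d(B_t,B'_t)\|_{L^p}.$$
Apply (7) to the coupling obtained by Brownian scaling with spatial factor $\Lambda^{k+1}/\sqrt T$. For a constant $L\ge2$ depending only on $H$ and $p$, this gives
$$\epsilon\le2^{-k}\Delta+L^k\Delta^p .$$
The inequality also holds for $k=0$, because $\Delta\ge\epsilon$.

If $\Delta\le1$, take the largest $k\ge0$ with $(2L)^k\Delta^{p-1}\le1$. Then
$$\epsilon\le2^{1-k}\Delta\le4\Delta^{1+\beta},\qquad\beta=\frac{(p-1)\log2}{\log(2L)}.$$
If $\Delta>1$, the bound $\epsilon\le4\Delta^{1+\beta}$ is trivial. Hence $\Delta\ge\frac14\epsilon^{1/(1+\beta)}$, which is (1) with $\gamma=\beta/(2+2\beta)$. ∎

## 4. Proof of Theorem B

We alternate reflection and synchronous coupling, in the manner of [BCK] and [K, §3]. The new point is the uniform first-moment bound.

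Write $g^{-1}g'=(u_0,w_0)$. If $u_0=0$, synchronous coupling keeps the distance constant. Otherwise rotate and dilate so that $u_0=(1,0)$.

We always take $dX'^2=dX^2$. We take $dX'^1=-dX^1$ in reflection phases and $dX'^1=dX^1$ in synchronous phases. Itô's formula gives
$$B_t^{-1}B'_t=\big((R_t,0),\,w_0+Z_t\big),\qquad Z_t=\int_0^tR_s\,dX^2_s,$$
where $R$ is a martingale with $R_0=1$. Our construction keeps $R\ge0$, so $\mathbb ER_t=1$. It therefore suffices to show that $\sup_t\mathbb E|Z_t|^{1/2}<\infty$.

**Construction.** Cycle $i\ge0$ starts at time $T_i$ with $R=\rho_i$ and $Z=0$, where $T_0=0$ and $\rho_0=1$. Use reflection until $R$ reaches $\rho_i/2$ or $2\rho_i$. Then use synchronous coupling until $Z=0$.

Write $\rho_i^2\tau_i$ for the duration of the cycle and $\rho_i^2m_i$ for the maximum of $|Z|$ during it. By scaling, the triples $(\rho_{i+1}/\rho_i,\tau_i,m_i)$ are i.i.d., and $\rho_i$ doubles with probability $1/3$.

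The duration of the reflection phase has moments of all real orders. For a real Brownian motion run from 1 until it hits 0, the duration and the maximum have tails of order $t^{-1/2}$ and $t^{-1}$. Hence
$$\mathbb E\tau_0^{3/8}+\mathbb E\tau_0^{-3/8}+\mathbb Em_0^{3/4}<\infty. \tag{8}$$
Since $\rho_i\to0$ exponentially, $T_\infty=\lim T_i$ is finite and $(R,Z)\to0$ at $T_\infty$. After that time, use synchronous coupling.

**Estimate.** Let $\mathbb Q$ be the law under which the cycles are i.i.d., each weighted by the mean-one factor $\rho_{i+1}/\rho_i$. Under $\mathbb Q$, the walk $\log_2\rho_i$ steps up with probability $2/3$. Since $\rho_i\le2\rho_{i+1}$,
$$\mathbb E|Z_t|^{1/2}\le2\sum_i\mathbb E_{\mathbb Q}\big[m_i^{1/2}\,\mathbf 1\{T_i\le t<T_{i+1}\}\big].$$

When $\rho_i^2\le t$, bound the indicator by $\sum_{j\le i}(\rho_j^2\tau_j/t)^{1/8}$. When $\rho_i^2>t$ and $i\ge1$, bound it by $\big(4t/(\rho_i^2\tau_{i-1})\big)^{1/8}$. By (8) and Hölder's inequality, the conditional means of $m_i^{1/2}\tau_j^{\pm1/8}$ given the whole walk are uniformly bounded. Therefore
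$$\mathbb E|Z_t|^{1/2}\le C+C\,\mathbb E_{\mathbb Q}\sum_{j\le i}\Big(\frac{\rho_j^2}t\Big)^{1/8}\mathbf 1\{\rho_i^2\le t\}+C\,\mathbb E_{\mathbb Q}\sum_i\Big(\frac t{\rho_i^2}\Big)^{1/8}\mathbf 1\{\rho_i^2>t\}.$$

Started from $k$, the walk visits $l$ on average $3\min(1,2^{l-k})$ times. With $\kappa=\frac12\log_2t$, the two expectations are therefore at most
$$9\sum_{k\in\mathbb Z}2^{(k-\kappa)/4}\sum_{l\le\kappa}\min(1,2^{l-k})\qquad\text{and}\qquad3\sum_{k>\kappa}2^{(\kappa-k)/4}.$$
The inner sum is at most $\kappa-k+2$ for $k\le\kappa$, and at most $2^{\kappa-k+1}$ for $k>\kappa$. So both expressions are bounded uniformly in $t$. ∎

## 5. Proof of Theorem C

We construct a gauge of the separation whose logarithm is a local submartingale under every co-adapted coupling.

Let $K_{ij}=d\langle X^i,X'^j\rangle/dt$. This matrix has operator norm at most one. Put $\vartheta=(2\operatorname{tr}(I-K))^{1/2}$, and let $K^\circ$ be the off-diagonal part of $K$. Then
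$$\|K^\circ\|_{\rm op}\le2,\qquad \|K^\circ\|_{\rm HS}^2\le\|I-K\|_{\rm HS}^2=n-2\operatorname{tr}K+\|K\|_{\rm HS}^2\le\vartheta^2. \tag{9}$$

For distinct indices, define the invariant differences
$$u_i=S'^i-S^i,\qquad a_{ij}=S'^{ij}-S^{ij}-S^iu_j,\qquad w_{ijk}=S'^{ijk}-S^{ijk}-S^{ij}u_k-S^ia_{jk}.$$
They all vanish exactly when $S=S'$. Itô's formula gives
$$\begin{aligned}
du_i&=dX'^i-dX^i,\\
da_{ij}&=u_i\,dX'^j-u_j\,dX^i-K_{ij}\,dt,\\
dw_{ijk}&=a_{ij}\,dX'^k-a_{jk}\,dX^i-u_jK_{ik}\,dt .
\end{aligned}$$

Use Euclidean norms over ordered tuples, and set $a_{jj}=0$. By (9) and Cauchy–Schwarz, the total quadratic variation rates of $a$ and $w$ are, respectively,
$$2(n-1)|u|^2-2\langle u,K^\circ u\rangle\ge(2n-6)|u|^2,$$
$$2(n-2)|a|^2-2\sum_{i,j,k}a_{ij}K^\circ_{ik}a_{jk}\ge(2n-8)|a|^2 .$$

For a real Itô process $Y$, let $\mathcal LY$ be its drift rate and $\sigma(Y)^2$ its quadratic variation rate. Note that $\sigma$ is subadditive. For $n\ge16$, the bounds above and Cauchy–Schwarz give
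$$\begin{aligned}
\mathcal L|u|^2&=\vartheta^2,&\sigma(|u|^2)&\le4|u|,\\
\mathcal L|a|^2&\ge26|u|^2-2\vartheta|a|,&\sigma(|a|^2)&\le4|a||u|,\\
\mathcal L|w|^2&\ge24|a|^2-2\vartheta|u||w|,\qquad&\sigma(|w|^2)&\le4|w||a|.
\end{aligned}$$

For $0<\varepsilon<1$, define
$$x=(|w|^2+\varepsilon^6)^{1/2},\qquad A=(|a|^2+x^{4/3})^{1/2},\qquad N=A+\tfrac14|u|^2 .$$
Since $|w|\le x$ and $16-\frac{16}9>14$,
$$\mathcal Lx^{4/3}=\tfrac23x^{-2/3}\mathcal L|w|^2-\tfrac19x^{-8/3}\sigma(|w|^2)^2\ \ge\ 14x^{-2/3}|a|^2-\tfrac43\vartheta|u|x^{1/3}.$$
Also $\sigma(x^{4/3})\le\frac83x^{1/3}|a|$.

Put $U=|u|/\sqrt A$ and $\alpha=|a|/A$. Using $\alpha\le1$ and $x^{2/3}\le A$, we obtain
$$\frac{\mathcal L(A^2)}A\ge26U^2+14\alpha^2-\vartheta\big(2\alpha+\tfrac43U\big),$$
$$\frac{\sigma(A)}{\sqrt A}\le2U+\tfrac43\alpha,\qquad\frac{\sigma(N)}{\sqrt N}\le\frac{\sigma(N)}{\sqrt A}\le3U+\tfrac43\alpha .$$
Itô's formula and the inequality $\frac12\vartheta^2-\vartheta\ell\ge-\frac12\ell^2$ now give
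$$\begin{aligned}
2N\,\mathcal L\log N&=\tfrac12\vartheta^2+\frac{\mathcal L(A^2)-\sigma(A)^2}A-\frac{\sigma(N)^2}N\\
&\ge26U^2+14\alpha^2-\tfrac12\big(2\alpha+\tfrac43U\big)^2-\big(2U+\tfrac43\alpha\big)^2-\big(3U+\tfrac43\alpha\big)^2\\
&=\tfrac{109}9U^2-16U\alpha+\tfrac{76}9\alpha^2\ \ge\ 8(U-\alpha)^2\ \ge\ 0 .
\end{aligned}$$
So $\log N$ is a local submartingale.

Let $\tau$ be the first meeting time, and let $\tau_R$ be the first time that $|u|+|a|+|w|\ge R$, with $R$ large. Up to time $\tau_R$ we have $2\log\varepsilon\le\log N\le C_R$, where $C_R\ge0$ does not depend on $\varepsilon$. At time $\tau$, $\log N=2\log\varepsilon$. Since $S_0\ne S_0'$, we have $N_0\ge c_0$ for some $c_0>0$ independent of $\varepsilon$. Optional stopping gives
$$\log c_0\le C_R+2(\log\varepsilon)\,\mathbb P(\tau\le t\wedge\tau_R).$$
Letting $\varepsilon\to0$ shows that this probability is zero. Letting $t,R\to\infty$ gives $\mathbb P(\tau<\infty)=0$. ∎
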